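\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tor}{\mathbb T}
\newcommand{\Ball}{\mathbb B}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}
\newcommand{\bI}{\mathbf I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\ind}[1]{\mathbb I_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Weak--type Orthogonality:\\ Optimal Decay and Admissible Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Principal Inequalities}

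Functions that occupy disjoint regions of phase space ought to be nearly
orthogonal. Their tails prevent Bessel's inequality from holding in general,
but Barrionuevo and Lacey \cite{bl} showed that a weak $L^2$ inequality
survives. Their theorem assumes that the functions decay to order $2d+5$,
that the frequency sets form a grid, and that the spatial sets are nested in a
way compatible with the grid. We ask how much of this is needed.

On the analytic side, the right order of decay turns out to be any order
greater than $d$, and for band--limited wave packets an integrable radial
majorant is enough. On the geometric side, we remove the grid for wave packets
and determine exactly which families of convex shapes obey the inequality.
They are the families whose maximal function is of weak type $(1,1)$.

The two theorems come first, and their relation to earlier work afterwards.
A {\sl shape} is a nonempty bounded open convex set $V\subset\R^d$ with $V=-V$.
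Its dual norm and its polar are
\[
|\xi|_V:=\sup_{x\in V}|\xi\cdot x|,\qquad V^*:=\{\xi\mid |\xi|_V<1\}.
\]
A {\sl tile} is a product $s=W_s\times\Omega_s$, where $W_s=x_s+V_s$ is a
translate of a shape and $\Omega_s$ is a nonempty set of any kind. We write
$aW_s:=x_s+aV_s$ and $\sigma(x,W_s):=\inf\{a>0\mid x\in aW_s\}$. The letter $K$
stands for positive constants that depend only on $d$. We put
$\e(t):=e^{2\pi it}$ and $\hat f(\xi):=\int f(x)\e(-\xi\cdot x)\,dx$.

\begin{definition}
Let $c=(c_k)_{k\ge0}$ be a nonnegative summable sequence, and set
\[
A:=\sum_k c_k,\qquad E:=\sum_{k:\,c_k>0}c_k\Bigl(1+\log\frac A{c_k}\Bigr).
\]
Measurable functions $\{\varphi_s\mid s\in\bS\}$ are {\sl $c$--adapted} to a set
of tiles $\bS$ if
\begin{gather}
\label{e.perp}
\ip{\varphi_s}{\varphi_t}=0\quad\text{whenever }\Omega_s\cap\Omega_t=\emptyset,\\
\label{e.decay}
|\varphi_s|\le|W_s|^{-1/2}\sum_{k\ge0}c_k2^{-kd}\,\ind{2^kW_s}.
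\end{gather}
\end{definition}

Neither smoothness nor a normalization is required. The inequality under study
is
\begin{equation}\label{e.weak}
\sum_{s\in\bS_\lambda}|W_s|\le\Lambda\lambda^{-2}\|f\|_2^2,\qquad
\bS_\lambda:=\Bigl\{s\in\bS\Bigm|\frac{|\ip f{\varphi_s}|}{\sqrt{|W_s|}}
\ge\lambda\Bigr\},
\end{equation}
for all $f\in L^2(\R^d)$ and $\lambda>0$. A {\sl grid} is a family of sets any
two of which are disjoint or nested.

\begin{theorem}\label{t.decay}
Let $\bS$ be a set of pairwise disjoint tiles for which
$\{\Omega_s\mid s\in\bS\}$ is a grid and
\begin{equation}\label{e.nest}
\Omega_s\subset\Omega_t\quad\text{implies}\quad V_t\subset V_s.
\end{equation}
Let $\{\varphi_s\}$ be $c$--adapted to $\bS$. Then \eqref{e.weak} holds with
$\Lambda=KAE$. It holds with $\Lambda=KA^2$ in each of these two cases.
\begin{itemize}
\item[(a)] The $V_s$ are dilates of a single shape. This is automatic if $d=1$.
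\item[(b)] For every $s$ we have
$\supp\hat\varphi_s+\frac14V_s^*\subset\Omega_s\subset\R^d$.
\end{itemize}
\end{theorem}

The geometric hypotheses are those of the main theorem of \cite{bl}, which is
the case $c_k=KC_02^{-(d+5)k}$. For the decay condition
\begin{equation}\label{e.power}
|\varphi_s(x)|\le\frac{C_0}{\sqrt{|W_s|}}\,
\frac{(1+\sigma(x,W_s))^{-a}}{\log^{b}(2+\sigma(x,W_s))},
\end{equation}
Theorem \ref{t.decay} gives \eqref{e.weak} when $a>d$, and when $a=d$ and
$b>1$. Section~3 shows that there is no such bound for any other pair $(a,b)$.
It also shows that the constant $A^2$ is optimal, up to the factor $K$, for
every sequence $c$. One gap remains: outside of (a) and (b), we do not know
whether $E$ can be replaced by $A$. The gap is narrow, as $E$ is finite
whenever $\sum c_k\log(2+k)$ is.

The second theorem has no grid and no nesting hypothesis. By John's theorem
\cite{john}, each shape $V$ has a linear map $T_V$ with
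$T_V\Ball\subset V\subset\sqrt d\,T_V\Ball$, where $\Ball$ is the open unit
ball. We fix these maps, and note that
\begin{equation}\label{e.john}
|T_V^\top\xi|\le|\xi|_V\le\sqrt d\,|T_V^\top\xi|.
\end{equation}
We also fix a Schwartz function $\varphi$ with $\|\varphi\|_2=1$, such that
$\hat\varphi$ is supported in $|\xi|<1/(32\sqrt d)$ and is a positive constant
on $|\xi|\le1/(64\sqrt d)$.

\begin{definition}
Let $\cB$ be a family of shapes. A {\sl $\cB$--tile} is a tile
$s=(x_s+V_s)\times(\xi_s+V_s^*)$ with $V_s\in\cB$ and $x_s,\xi_s\in\R^d$.
A {\sl $c$--packet} on $s$ is a function that satisfies \eqref{e.decay} and has
Fourier support in $\xi_s+\frac12V_s^*$. The {\sl standard packet} on $s$ is
\[
\varphi_s(x):=|\det T_{V_s}|^{-1/2}\,\e(\xi_s\cdot x)\,
\varphi\bigl(T_{V_s}^{-1}(x-x_s)\bigr).
\]
The family $\cB$ has {\sl finite width} if there are an integer $w$ and a number
$L\ge1$ such that any $w+1$ members of $\cB$ include two, $V\ne V'$, with
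$V\subset LV'$.
\end{definition}

\begin{theorem}\label{t.shapes}
For any family $\cB$ of shapes in $\R^d$, the following are equivalent.
\begin{itemize}
\item[(i)] $\cB$ has finite width.
\item[(ii)] There is a constant $K_\cB$ such that, for every summable $c$, all
$c$--packets on pairwise disjoint $\cB$--tiles satisfy \eqref{e.weak} with
$\Lambda=K_\cB A^2$.
\item[(iii)] For each set of pairwise disjoint $\cB$--tiles, the standard
packets satisfy \eqref{e.weak} with some finite $\Lambda$.
\item[(iv)] The maximal operator
$\cM_\cB f(x):=\sup_{V\in\cB}|V|^{-1}\int_{x+V}|f|$ is of weak type $(1,1)$.
\end{itemize}
\end{theorem}

Thus either the inequality holds for all wave packets with integrable decay, in
arbitrary position, or it fails for the affine images and modulations of one
Schwartz function. Finite unions of nested families are on the first side. The
rectangles in the plane with sides parallel to the axes, or pointing in a
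lacunary set of directions, are on the second, although their maximal operators
are bounded on $L^p$ for every $p>1$ \cite{nsw}. We have not tried to optimize
the dependence of $K_\cB$ on $w$ and $L$.

Inequalities like \eqref{e.weak}, for rapidly decaying packets on the line,
originate in work on the bilinear Hilbert transform \cite{lacey,lt}. A recent
variant for packets on the line that are displaced from their tiles is due to
Becker and Durcik \cite{bd}. A connection between orthogonality and maximal
functions is pointed out in \cite{bl}, and Theorem~\ref{t.shapes} turns it into
an equivalence. For rectangles with sides parallel to the axes, the equivalence
of (i) and (iv) is a theorem of Stokolos \cite{st88,st05}, and the use of width
comes from there. The trigonometric products of Section~3 take the place of his
sets built from Rademacher functions.

The proof in \cite{bl} fixes a tile and sums its inner products with all
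smaller tiles. We sum over the larger tiles instead. That sum is not bounded,
but it obeys a weak $L^1$ estimate, Lemma~\ref{l.mass}, which is a form of the
mass lemma from the proofs of Carleson's theorem in \cite{feff,ltc}. The
quantity $E$ enters through the method of Stein and Weiss \cite{sw} for adding
weak $L^1$ estimates.

\section{Proofs of Theorems}

Both theorems rest on one geometric property. Let $\bS$ be a finite, linearly
ordered set of tiles, and put $\mu(\bT):=\sum_{s\in\bT}|W_s|$ for
$\bT\subset\bS$. Write $s\to t$ if $s\le t$ and
$\Omega_s\cap\Omega_t\ne\emptyset$, and set
\[
\bN(t):=\{u\ge t\mid s\to t\text{ and }s\to u\text{ for some }s\in\bS\}.
\]
In particular $\bN(t)$ contains every $u$ with $t\to u$, including $t$ itself.
For $\kappa\ge1$, call $\bS$ {\sl $\kappa$--regular} if for all $t\in\bS$,
\begin{equation}\label{e.regular}
V_u\subset\kappa V_t\ \text{ for }u\in\bN(t),\qquad\text{and}\qquad
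\sum_{u\in\bN(t)}\ind{W_u}\le\kappa .
\end{equation}
This property passes to subsets. Until the end of the proof of
Theorem~\ref{t.decay}, constants may depend on $\kappa$ as well as $d$.

\begin{lemma}\label{l.mass}
Let $\bS$ be $\kappa$--regular, let $\nu_s$, $s\in\bS$, be finite positive
measures on $\R^d$, and for $k\ge0$ define
\[
\rho_k(t):=\frac1{|2^kW_t|}\sum_{s\to t}\nu_s(2^kW_t).
\]
Then, with $K_1:=\kappa(3\kappa)^d$, we have for all $\tau>0$
\[
\mu\{t\mid\rho_k(t)>\tau\}\le K_1\tau^{-1}\sum_{s\in\bS}\nu_s(\R^d).
\]
\end{lemma}

\begin{proof}
Select the first tile $t$ of $\{\rho_k>\tau\}$, and remove from that set all
$u\in\bN(t)$ for which $2^kW_u$ meets $2^kW_t$. Repeat until nothing is left.
A tile $u$ removed on account of $t$ has $W_u\subset3\kappa2^kW_t$. By
\eqref{e.regular}, these tiles have total $\mu$--measure at most $K_1|2^kW_t|$.

Suppose that $t<u$ are both selected, and that $s\to t$ and $s\to u$. Then
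$u\in\bN(t)$, so $2^kW_t$ and $2^kW_u$ are disjoint. Therefore
\[
\tau\sum_{t\text{ selected}}|2^kW_t|
\le\sum_{s\in\bS}\ \sum_{\substack{t\text{ selected}\\ s\to t}}\nu_s(2^kW_t)
\le\sum_{s\in\bS}\nu_s(\R^d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.decay}]
We may take $\bS$ finite and nonempty, and $A>0$. Order $\bS$ so that $s<t$
whenever $\Omega_s\subsetneq\Omega_t$. If $u\in\bN(t)$, then $\Omega_t$ and
$\Omega_u$ contain a common $\Omega_s$, and so $\Omega_t\subset\Omega_u$. Hence
$V_u\subset V_t$, and the sets $W_u$, $u\in\bN(t)$, are pairwise disjoint. Thus
$\bS$ is $1$--regular. {\sl From here on we use no geometric hypothesis other
than $\kappa$--regularity}, apart from (a) and (b) in their respective cases.

For the first two estimates, fix $f$ and $\lambda$, and discard tiles so that
$\bS=\bS_\lambda$. Put $\psi_s:=\epsilon_s\sqrt{|W_s|}\,\varphi_s$, with
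$|\epsilon_s|=1$ chosen so that $\ip f{\psi_s}\ge\lambda|W_s|$. For
$\bT\subset\bS$ let $F_\bT:=\sum_{s\in\bT}\psi_s$. Then
\begin{gather}
\label{e.dual}
\lambda\mu(\bT)\le\|f\|_2\|F_\bT\|_2,\\
\label{e.expand}
\|F_\bT\|_2^2\le2\sum_{t\in\bT}\Bigl|\sum_{s\in\bT,\ s\to t}
\ip{\psi_t}{\psi_s}\Bigr|,
\end{gather}
the second by \eqref{e.perp}. Write $m:=\mu(\bS)$.

\medskip\noindent{\sl The general case.}
Take $d\nu_s=|\psi_s|\,dx$, which has mass at most $A|W_s|$. By
\eqref{e.decay} and Lemma~\ref{l.mass},
\[
\sum_{s\to t}|\ip{\psi_t}{\psi_s}|\le|W_t|\sum_kc_k\rho_k(t),\qquad
\mu\{\rho_k>\tau\}\le m\min(1,K_1A/\tau).
\]
Only indices with $c_k>0$ matter. For these put $\tau_k:=2K_1A^2/c_k$, and let
$\bT$ consist of the $t$ with $\rho_k(t)\le\tau_k$ for all such $k$. Then
$\mu(\bS\setminus\bT)\le m\sum c_k/(2A)=m/2$. Also
\[
\sum_{t\in\bT}|W_t|\rho_k(t)\le m\int_0^{\tau_k}\min(1,K_1A/\tau)\,d\tau
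=K_1Am\Bigl(1+\log\frac{2A}{c_k}\Bigr).
\]
So \eqref{e.expand} gives $\|F_\bT\|_2^2\le4K_1AEm$. As $\mu(\bT)\ge m/2$, it
follows from \eqref{e.dual} that $m\le16K_1AE\lambda^{-2}\|f\|_2^2$.

\medskip\noindent{\sl Case (a).}
Write $V_s=r_sV$. Let $B$ be the maximum of $\|F_\bT\|_2\,\mu(\bT)^{-1/2}$ over
nonempty $\bT\subset\bS$. By \eqref{e.dual} it is enough to show $B\le KA$, and
for this we may assume that the maximum is attained at $\bT=\bS$. Split
$\psi_s=\sum_k\psi_{s,k}$ with $|\psi_{s,k}|\le c_k2^{-kd}\ind{2^kW_s}$, and set
\[
\bI(t,k):=\{s\mid s\to t,\ W_s\subset2^{k+2}W_t\}.
\]
Now let $\nu_s$ be Lebesgue measure on $W_s$, so that
$\mu(\bI(t,k))\le|2^{k+2}W_t|\,\rho_{k+2}(t)$. By the Cauchy--Schwarz
inequality, the definition of $B$, and Lemma~\ref{l.mass},
\begin{align*}
\sum_t|\ip{\psi_{t,k}}{F_{\bI(t,k)}}|
&\le2^dc_kB\sum_t|W_t|\,\rho_{k+2}(t)^{1/2}\\
&\le2^dc_kBm\int_0^\infty\min(1,K_1\tau^{-2})\,d\tau\le Kc_kBm.
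\end{align*}

The other terms of \eqref{e.expand} are the $\ip{\psi_{t,k}}{\psi_{s,l}}$ with
$s\to t$ and $s\notin\bI(t,k)$. Each is at most $c_kc_l2^{-ld}|W_t|$ in modulus,
and vanishes unless $2^lW_s$ meets $2^kW_t$. If they do meet, then
$2^kr_t<2^lr_s$, for otherwise $W_s\subset3\cdot2^kW_t$. Thus
$W_t\subset3\cdot2^lW_s$. Since $t\in\bN(s)$, the sum of these terms over $t$ is
at most $\kappa3^dc_kc_l|W_s|$. Altogether $B^2m\le K(AB+A^2)m$, and so
$B\le KA$.

\medskip\noindent{\sl Case (b).}
Here the tails can be separated without losing \eqref{e.perp}. Fix a Schwartz
function $\chi$ with $\chi(0)=1$ and Fourier support in $|\xi|<1/(4\sqrt d)$.
With $y=T_{V_s}^{-1}(x-x_s)$, define
\[
\chi_{s,0}(x):=\chi(y),\qquad
\chi_{s,k}(x):=\chi(2^{-k}y)-\chi(2^{1-k}y),\quad k\ge1.
\]
Then $\varphi_s=\sum_k\varphi_s\chi_{s,k}$ in $L^2$. By \eqref{e.john}, each
$\chi_{s,k}$ has Fourier support in $\frac14V_s^*$. So $\varphi_s\chi_{s,k}$ has
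Fourier support in $\Omega_s$, and these products satisfy \eqref{e.perp}.

On the shell $2^iW_s\setminus2^{i-1}W_s$, understood as $W_s$ when $i=0$, we have
\[
|\chi_{s,k}|\le K2^{-|i-k|},\qquad
\sqrt{|W_s|}\,|\varphi_s|\le2^{-id}\tilde c_i,\quad
\text{where }\tilde c_i:=\sum_{j\ge i}2^{(i-j)d}c_j.
\]
Put $b_k:=\sum_i2^{-|i-k|/2}\tilde c_i$, so that $\sum_kb_k\le KA$. For fixed
$k$, the functions $\varphi_s\chi_{s,k}$ are adapted to $\bS$ with the sequence
$(Kb_k2^{-|i-k|/2})_{i\ge0}$. The quantities $A$ and $E$ of this sequence are at
most $Kb_k$, uniformly in $k$. The general case therefore gives
\[
\bigl\|\,|W_s|^{-1/2}\ip f{\varphi_s\chi_{s,k}}\bigr\|_{L^{2,\infty}(\bS,\mu)}
\le Kb_k\|f\|_2 .
\]
The quasinorm of $L^{2,\infty}$ is equivalent to a norm, with absolute
constants, so we may sum over $k$.
\end{proof}

For the second theorem we must divide a family of finite width into nearly
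nested families. The relation $V\subset LV'$ is not transitive, so Dilworth's
theorem does not apply. We use the theorem of Gallai and Milgram \cite{gm}: if
any $w+1$ vertices of a finite directed graph span an edge, then the vertices
can be partitioned into at most $w$ directed paths.

\begin{lemma}\label{l.chains}
Let $\cB$ have finite width, with constants $w$ and $L$. There is a number
$L_2=L_2(d,w,L)\ge1$ such that each finite subset of $\cB$ can be partitioned
into at most $w$ lists $V_1,V_2,\dots$, in each of which $V_i\subset L_2V_j$ for
$i\le j$.
\end{lemma}

\begin{proof}
Suppose that $V\subset LV'$ and $|V|\ge|V'|$. In coordinates for which $T_{V'}$
is the identity, the semiaxes of $T_V\Ball$ are at most $\sqrt d\,L$ and their
product is at least $d^{-d/2}$. Hence $V'\subset L_1V$, where we may take
$L_1:=KL^d\ge2L$.

Arrange the finite subset by nondecreasing volume. Draw an edge from $V$ to $V'$
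if $V$ precedes $V'$ and $V\subset L_1V'$. By the last paragraph, any $w+1$
vertices span an edge, so there is a partition into at most $w$ directed paths.

Let $V_1,V_2,\dots$ be one of them. Fix $i$, and for $j\ge i$ let $r_j$ be the
least $r$ with $V_i\subset rV_j$. Then $r_i=1$ and $r_{j+1}\le L_1r_j$. Assume
that some $r_j$ exceeds $L_1^{2w}$. Put $j_0:=i$, and for $1\le p\le w$ let
$j_p$ be the first index with $r_{j_p}>L_1^{2p}$. Then $r_{j_p}\le L_1^{2p+1}$
and $j_0<\dots<j_w$. For $p<q$, an edge from $V_{j_p}$ to $V_{j_q}$ would give
$r_{j_q}\le L_1^{2p+2}\le L_1^{2q}$, which is false. So these $w+1$ vertices
span no edge, a contradiction. The Lemma holds with $L_2=L_1^{2w}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.shapes}]
Assume (i). To prove (ii), it suffices by Lemma~\ref{l.chains} to treat a finite
set of disjoint $\cB$--tiles, ordered so that $s\le t$ implies
$V_t\subset L_2V_s$, and hence $V_s^*\subset L_2V_t^*$. Put
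$\omega_s:=\xi_s+\frac34V_s^*$. The packets are $c$--adapted to the smaller
tiles $W_s\times\omega_s$, and satisfy condition (b) for them. So we need only
show that the smaller tiles are $\kappa$--regular, with $\kappa=\kappa(d,L_2)$.

The first half of \eqref{e.regular} is clear. Let $u\in\bN(t)$, so that for some
$s\le t$ the set $\omega_s$ meets both $\omega_t$ and $\omega_u$. Pick
$p_u\in\omega_s\cap\omega_u$. Then $p_u\in\xi_t+(1+2L_2)V_t^*$, and
\[
p_u+(4L_2)^{-1}V_t^*\subset p_u+\tfrac14V_u^*\subset\xi_u+V_u^*.
\]
Let $u$ range over the tiles of $\bN(t)$ for which $W_u$ contains a given point.
The sets on the right are then pairwise disjoint, and those on the left all lie
in $\xi_t+4L_2V_t^*$. Comparing volumes, there are at most $(4L_2)^{2d}$ such
$u$. This proves (ii).

Next, cover a compact subset of the open set $\{\cM_\cB f>\lambda\}$ by finitely
many sets $x+V$, $V\in\cB$, on which $|f|$ has average greater than $\lambda$.
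Sort them according to the lists of Lemma~\ref{l.chains}. The Vitali selection,
run through a list from last to first, yields disjoint sets whose
$3L_2$--dilates cover all the sets of that list. So the compact set has measure
at most $w(3L_2)^d\lambda^{-1}\|f\|_1$. This proves (iv).

Standard packets are $c$--packets with $c_k=K2^{-k}$, so (ii) implies (iii).
It remains to see that (iii) and (iv) both fail when (i) does. This is done in
the next section.
\end{proof}

\section{Counterexamples}

\subsection*{Decay and nesting}

Let $V=(-\frac12,\frac12)^d$, and take the tiles $(z+V)\times V^*$, $z\in\Z^d$,
with the functions $h(\cdot-z)$ for a Schwartz function $h\ge0$. The geometric
hypotheses of Theorem~\ref{t.decay} hold, and \eqref{e.perp} is vacuous. If $f$
is the indicator of $[-2R,2R]^d$, then $\ip f{h(\cdot-z)}\to\int h$ as
$R\to\infty$, uniformly for $z\in[-R,R]^d$. So \eqref{e.weak} forces
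\[
\Lambda\ge2^{-d}\Bigl(\int h\Bigr)^2 .
\]

First take $h(x)=\sum_{k\le n}c_k2^{-kd}\beta(2^{-k}x)$, where
$0\le\beta\le\ind V$ is a fixed smooth bump, and let $n\to\infty$. We find that
a constant valid for all $c$--adapted systems is at least $A^2/K$.

Next let $q(x)=(1+|x|)^{-d}/\log(2+|x|)$ and $h=\theta*(q\,\ind{n\Ball})$, where
$\theta\ge0$ is a Schwartz function of integral one with Fourier support in
$\frac12V^*$. Then $h\le Kq$ and $K^{-1}\le\|h\|_2\le K$ for all $n\ge1$, while
$\int h\to\infty$. Thus \eqref{e.power} with $a=d$, $b=1$ yields no bound in
\eqref{e.weak}, even for band--limited Schwartz functions of norm one. The same
is then true of any slower decay.

Nor can \eqref{e.nest} be deleted from Theorem~\ref{t.decay}. For each open
dyadic interval $I\subsetneq(0,1)$, let $\Omega_s=I$, let $W_s$ be the dyadic
sibling of $I$, and let $\varphi_s$ be a fixed nonnegative smooth bump, rescaled
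to have support in $I$ and norm one. All the other hypotheses hold. But for
$f=\ind{(0,1)}$, the ratio $\ip f{\varphi_s}/\sqrt{|W_s|}$ is a positive
constant, and $\sum|W_s|=\infty$.

\subsection*{Families of infinite width}

For the rest of the paper, $\cB$ does not have finite width. There need not be
coordinates suited to all of its shapes at once. The next Lemma supplies a
substitute: frequencies which, on each of $n$ shapes, either barely oscillate or
oscillate independently.

\begin{lemma}\label{l.freq}
Let $n\ge2$ and $H\ge8$ be integers. There are $V_1,\dots,V_n\in\cB$, and vectors
$\eta_1,\dots,\eta_n,\zeta_1,\dots,\zeta_n\in\R^d$ that are linearly independent
over $\mathbb Q$, such that the following holds for every $j$. Write
$|\cdot|_j:=|\cdot|_{V_j}$. Call $\eta_1,\dots,\eta_{j-1},\zeta_j$ {\sl slow}
for $j$, and the remaining vectors {\sl fast}.
\begin{itemize}
\item[(1)] Every slow vector has $|\cdot|_j<1/H$.
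\item[(2)] $1/16<|\eta_j|_j<1/8$.
\item[(3)] If $\gamma$ is a combination of the fast vectors with integer
coefficients in $[-H,H]$, and a vector other than $\eta_j$ has a nonzero
coefficient, then $|\gamma|_j>H$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<\varepsilon<1/2$ be small, depending on $n$ and $H$. There are arbitrarily
large finite sets $\cF\subset\cB$ in which $V\not\subset\varepsilon^{-1}V'$
whenever $V\ne V'$. We claim that if $\cF$ is large enough, it contains
$V_1,\dots,V_n$ for which there are vectors $\alpha_i$ with
\begin{equation}\label{e.tri}
|\alpha_i|_i=1,\qquad|\alpha_i|_j\le\varepsilon\quad\text{for }i<j.
\end{equation}

Consider the norm $\max_{V\in\cF}|\cdot|_V$. Its unit sphere $\Sigma$ has an
$\varepsilon/6$--net of at most $(1+12/\varepsilon)^d$ points. Each $|\cdot|_V$,
$V\in\cF$, is $1$--Lipschitz for this norm and maps $\Sigma$ into $[0,1]$. Sort
the shapes by their values on the net, to within $\varepsilon/6$. There are at
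most $P=P(d,\varepsilon)$ classes, and two norms from one class differ by at
most $\varepsilon/2$ on $\Sigma$. Let $\cF'$ be a largest class, and take
$V\ne V'$ in it. As $V\not\subset2V'$, some $\alpha_1\in\Sigma$ has
$|\alpha_1|_V>2|\alpha_1|_{V'}$. Then $|\alpha_1|_{V'}<\varepsilon/2$, and so
$|\alpha_1|_{V''}\le\varepsilon$ for all $V''\in\cF'$. Choose $V_1\in\cF$ with
$|\alpha_1|_{V_1}=1$, and start again with $\cF'$. If $\#\cF\ge2P^n$, this can
be done $n$ times, which proves the claim.

The $V_j$ are distinct by \eqref{e.tri}. So for $i\ne j$ we have
$V_i\not\subset\varepsilon^{-1}V_j$, and there is a vector $\beta_{ij}$ with
$|\beta_{ij}|_i=1$ and $|\beta_{ij}|_j\le\varepsilon$. Let $t_{ij}$ and $u_{ij}$
be independent random variables, uniform on $[0,1]$, and set
\[
\eta_j:=\frac{\alpha_j}{10}+\varepsilon^{-1/2}\sum_{i<j}t_{ij}\alpha_i,\qquad
\zeta_j:=\varepsilon^{-1/2}\sum_{i\ne j}u_{ij}\beta_{ij}.
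\]
The vectors slow for $j$, and also $\eta_j-\alpha_j/10$, have
$|\cdot|_j\le n\sqrt\varepsilon$. So (1) and (2) hold if $\varepsilon$ is small.

Let $\gamma$ be as in (3). It has a coefficient $a\ne0$ either on some $\eta_i$
with $i>j$, or on some $\zeta_i$ with $i\ne j$. In the first case $\gamma$
depends on $t_{ji}$ only through the term $a\varepsilon^{-1/2}t_{ji}\alpha_j$.
In the second it depends on $u_{ji}$ only through
$a\varepsilon^{-1/2}u_{ji}\beta_{ji}$. As $|\alpha_j|_j=|\beta_{ji}|_j=1$,
conditioning on the other variables shows that $|\gamma|_j\le H$ has probability
at most $2H\sqrt\varepsilon$. There are at most $n(2H+1)^{2n}$ choices of $j$
and of coefficients, so for small $\varepsilon$ some outcome satisfies (3).

Finally, (1)--(3) are finitely many strict inequalities. They survive a small
perturbation that makes the vectors independent over $\mathbb Q$.
\end{proof}

By the rational independence and Weyl's criterion, the map
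$x\mapsto(\eta_i\cdot x,\zeta_i\cdot x)_{i\le n}$ carries normalized Lebesgue
measure on $R\Ball$ to a measure on $\Tor^{2n}=(\R/\Z)^{2n}$ that tends weakly to
Haar measure as $R\to\infty$. We refer to this as equidistribution.

Let $\|t\|$ be the distance from $t$ to $\Z$, and let
$D_N(t):=\sum_{m=0}^{N-1}\e(mt)$. We have $\int_\Tor|D_N|^2=N$ and
\begin{equation}\label{e.dir}
|D_N(t)|\le\min\Bigl(N,\frac1{2\|t\|}\Bigr),\qquad
|D_N(t)|\ge\frac N2\quad\text{if }\|t\|<\frac1{2N}.
\end{equation}

\begin{proof}[Failure of (iii)]
For each $n\ge2$ we construct finitely many disjoint $\cB$--tiles whose standard
packets need $\Lambda\ge\sqrt n/K$. The test function is a product of Dirichlet
kernels. Those in the variables $\eta_i\cdot x$ let us keep tiles of different
shapes apart. Those in the variables $\zeta_i\cdot x$ bring the coefficients for
all $n$ shapes to a common level.

\medskip\noindent{\sl The choice of levels.}
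Let $M:=16n$, and give $\Tor$ the probability measure $dp=M^{-1}|D_M|^2dt$. Put
$Y:=\log(M/|D_M|)\ge0$. By \eqref{e.dir}, $p\{\|t\|\ge1/8\}\le4/M$, and
\[
p\{Y>y\}\le\frac1M\int_\R\min\Bigl(Me^{-y},\frac1{2|t|}\Bigr)^2dt=2e^{-y}.
\]
So $Y$ has variance at most $4$. For $1\le j\le n$ let
$P_j(t):=\prod_{i<j}D_M(t_i)$ on $\Tor^{j-1}$, where $\Tor^0$ is a point of
measure one. By Chebyshev's inequality, with $p^{\otimes(j-1)}$--probability at
least $1/2$ we have $\|t_i\|<1/8$ for all $i<j$, and $\log|P_j|$ is within
$4\sqrt n$ of its mean. Cover that range by at most $K\sqrt n$ open intervals of
length $\log2$. We obtain $a_j>0$ for which the open set
\[
U_j:=\{t\in\Tor^{j-1}\mid\|t_i\|<1/8\text{ for }i<j,\ a_j<|P_j(t)|<2a_j\}
\]
has probability at least $1/(K\sqrt n)$. In terms of Haar measure, this gives
\begin{equation}\label{e.level}
a_j^2M^{1-j}|U_j|\ge\frac1{K\sqrt n}.
\end{equation}
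Let $\lambda:=\max_ja_j$, and choose integers $N_j$ with
$2\lambda\le a_jN_j\le3\lambda$. All of these numbers depend on $n$ alone. Now
apply Lemma~\ref{l.freq} with $H\ge64\sqrt d\,(nM+\max_jN_j)$.

\medskip\noindent{\sl The function.}
Define
\[
g(x):=\prod_{i=1}^nD_M(\eta_i\cdot x)D_{N_i}(\zeta_i\cdot x),\qquad
Z:=M^n\prod_{i=1}^nN_i,
\]
and $f:=g\,\ind{2R\Ball}$. By equidistribution, $\|f\|_2^2\le KZR^d$ for large
$R$. Separating the factors that are slow for $j$ from the rest, we write
\[
g(x)=g_j(x)\sum_{\xi\in\Xi_j}\e(\xi\cdot x),\qquad
g_j(x):=D_{N_j}(\zeta_j\cdot x)\prod_{i<j}D_M(\eta_i\cdot x).
\]
Here $\#\Xi_j=ZM^{1-j}/N_j$. By (2) and (3), distinct points of $\Xi_j$ are more
than $1/16$ apart in $|\cdot|_j$. By (1), every frequency of $g_j$ has
$|\cdot|_j\le1/(64\sqrt d)$.

Let $s$ be a $\cB$--tile with $V_s=V_j$ and $\xi_s\in\Xi_j$. By \eqref{e.john},
the function $\hat\varphi(T_{V_j}^\top(\omega-\xi_s))$ equals $\hat\varphi(0)$
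at each frequency $\omega$ of $g_j(x)\e(\xi_s\cdot x)$, and vanishes at all other
frequencies of $g$. The standard packet therefore satisfies the identity
\begin{equation}\label{e.coef}
\int g\,\overline{\varphi_s}\,dx=\hat\varphi(0)\,|\det T_{V_j}|^{1/2}g_j(x_s).
\end{equation}

\medskip\noindent{\sl The tiles.}
Set
\[
X_j:=\Bigl\{x\Bigm|(\eta_i\cdot x)_{i<j}\in U_j,\ \
\|\eta_j\cdot x-\tfrac12\|<\tfrac18,\ \ \|\zeta_j\cdot x\|<\tfrac1{2N_j}\Bigr\}.
\]
On $X_j$ we have $|g_j|\ge a_jN_j/2\ge\lambda$. By equidistribution,
$|X_j\cap R\Ball|\ge R^d|U_j|/(KN_j)$ for large $R$. The sets $X_j+V_j$ are
pairwise disjoint. Indeed, let $i<j$. Then $\|\eta_i\cdot x\|<1/4$ on $X_j+V_j$
by (1), while $\|\eta_i\cdot x-\frac12\|<1/4$ on $X_i+V_i$ by (2).

Choose a maximal set $X_j'\subset X_j\cap R\Ball$ for which the translates
$x+V_j$, $x\in X_j'$, are disjoint. The sets $x+2V_j$ cover $X_j\cap R\Ball$, so
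$|V_j|\,\#X_j'\ge2^{-d}|X_j\cap R\Ball|$. Choose also a maximal set
$\Xi_j'\subset\Xi_j$ for which the translates $\xi+V_j^*$ are disjoint. A
translate of $2V_j^*$ contains at most $K$ points of $\Xi_j$, so
$\#\Xi_j'\ge\#\Xi_j/K$. The tiles
\[
\bS:=\{(x+V_j)\times(\xi+V_j^*)\mid 1\le j\le n,\ x\in X_j',\ \xi\in\Xi_j'\}
\]
are pairwise disjoint.

Replacing $g$ by $f$ in \eqref{e.coef} causes an error that tends to zero as
$R\to\infty$, uniformly for $x_s\in R\Ball$. Hence for large $R$ every
$s\in\bS$ has $|\ip f{\varphi_s}|\ge K^{-1}\lambda\sqrt{|W_s|}$. On the other
hand, by $N_j\le3\lambda/a_j$ and \eqref{e.level},
\[
\lambda^2\sum_{s\in\bS}|W_s|
\ge\frac{ZR^d}K\sum_{j=1}^n\frac{\lambda^2}{N_j^2}M^{1-j}|U_j|
\ge\frac{\sqrt n}K\,ZR^d\ge\frac{\sqrt n}K\,\|f\|_2^2 .
\]
So $\Lambda\ge\sqrt n/K$. Translate these finite examples in space, for
$n=2,3,\dots$, until they are mutually disjoint. Their union satisfies
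\eqref{e.weak} with no finite $\Lambda$.
\end{proof}

\begin{proof}[Failure of (iv)]
Averaging over $x+V$ multiplies $\e(\omega\cdot x)$ by
$m_V(\omega):=|V|^{-1}\int_V\e(\omega\cdot y)\,dy$. For every shape $V$,
\[
|m_V(\omega)-1|\le2\pi|\omega|_V,\qquad|m_V(\omega)|\le K/|\omega|_V.
\]
For the second bound we may assume $\delta:=1/(2|\omega|_V)\le1$. Choose
$v\in\delta\overline V$ with $\omega\cdot v=1/2$. Translation by $v$ reverses
the sign of the integrand, and so
$2|m_V(\omega)|\le|V\triangle(V+v)|/|V|\le2((1+\delta)^d-1)$.

Let $n\ge8$, apply Lemma~\ref{l.freq} with $H\ge n$, and put
$h(x):=\prod_{i=1}^nn^{-1}|D_n(\zeta_i\cdot x)|^2$. This is a trigonometric
polynomial with constant term one, whose coefficients depend only on $n$. Fix
$j$. The terms that involve no $\zeta_i$ with $i\ne j$ add up to
$n^{-1}|D_n(\zeta_j\cdot x)|^2$, and their frequencies have $|\cdot|_j\le n/H$.
All other frequencies have $|\cdot|_j\ge H-1$. So if $H$ is large in terms of
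$n$, then for all $x$ and $j$,
\[
\frac1{|V_j|}\int_{x+V_j}h\ge\frac{|D_n(\zeta_j\cdot x)|^2}n-1.
\]
By \eqref{e.dir}, the right side is at least $n/8$ when
$\|\zeta_j\cdot x\|<1/(2n)$. The set where this happens for some $j$ has density
$1-(1-1/n)^n>1/2$. Thus for large $R$, the function $f=h\,\ind{2R\Ball}$ has
$\|f\|_1\le KR^d$ and $|\{\cM_\cB f\ge n/8\}|\ge|R\Ball|/2$. As $n$ is arbitrary,
$\cM_\cB$ is not of weak type $(1,1)$. This completes the proof of
Theorem~\ref{t.shapes}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bl} J. Barrionuevo, M.T. Lacey. ``A weak--type orthogonality
principle.'' {\it Proc. Amer. Math. Soc.} {\bf 131} (2003) 1763--1769.

\bibitem{bd} L. Becker, P. Durcik. ``The shifted bilinear Hilbert transform.''
arXiv:2603.20173 (2026).

\bibitem{feff} C. Fefferman. ``Pointwise convergence of Fourier series.''
{\it Ann. of Math.} {\bf 98} (1973) 551--571.

\bibitem{gm} T. Gallai, A.N. Milgram. ``Verallgemeinerung eines
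graphentheoretischen Satzes von R\'edei.'' {\it Acta Sci. Math. (Szeged)}
{\bf 21} (1960) 181--186.

\bibitem{john} F. John. ``Extremum problems with inequalities as subsidiary
conditions.'' In {\it Studies and Essays Presented to R. Courant},
Interscience, 1948, 187--204.

\bibitem{lacey} M.T. Lacey. ``The bilinear Hilbert transform is pointwise
finite.'' {\it Rev. Mat. Iberoamericana} {\bf 13} (1997).

\bibitem{lt} M.T. Lacey, C.M. Thiele. ``$L^p$ estimates on the bilinear Hilbert
transform for $2<p<\infty$.'' {\it Ann. of Math.} {\bf 146} (1997) 693--724.

\bibitem{ltc} M.T. Lacey, C.M. Thiele. ``A proof of boundedness of the Carleson
operator.'' {\it Math. Res. Lett.} {\bf 7} (2000) 361--370.

\bibitem{nsw} A. Nagel, E.M. Stein, S. Wainger. ``Differentiation in lacunary
directions.'' {\it Proc. Nat. Acad. Sci. U.S.A.} {\bf 75} (1978) 1060--1062.

\bibitem{sw} E.M. Stein, N.J. Weiss. ``On the convergence of Poisson
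integrals.'' {\it Trans. Amer. Math. Soc.} {\bf 140} (1969) 35--54.

\bibitem{st88} A.M. Stokolos. ``On the differentiation of integrals of functions
from $L\varphi(L)$.'' {\it Studia Math.} {\bf 88} (1988) 103--120.

\bibitem{st05} A.M. Stokolos. ``Zygmund's program: some partial solutions.''
{\it Ann. Inst. Fourier (Grenoble)} {\bf 55} (2005) 1439--1453.

\end{thebibliography}
\end{document}
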